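\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setup}[theo]{Setting}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[A reverse Onofri inequality]
{A reverse Onofri inequality \\ and the volume product of complex norms on $\C^2$}
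\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we study the unit balls of complex norms on $\C^2$.
We prove that, for a given transfinite diameter, the volume is smallest
exactly for the linear images of the bidisc.
This is a sharp reverse form of Onofri's inequality.
As an application, we show that the volume product of such a ball exceeds $13.3$,
whereas the symmetric Mahler inequality gives $32/3$.
The expected optimal constant is $\pi^4/6=16.23\ldots$, and we do not reach it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec-1}

The study of lower bounds for the volume product $|K|\,|K^\circ|$
of a convex body $K=-K\subset\R^m$ goes back to Mahler \cite{Mah39},
who conjectured the bound $4^m/m!$.
This was proved for unconditional bodies in \cite{SR81},
up to an exponential factor in \cite{BM87, Kup08},
and for $m=3$ in \cite{IS20}.
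The recent preprint \cite{OAI26} proves it in every dimension.

The question has a complex counterpart.
By a \textit{complex convex body} we mean the closed unit ball of a complex norm on $\C^n$.
The \textit{complex Mahler problem} asks whether the polydisc $\D^n$
minimizes the volume product among these bodies, that is, whether
\begin{equation}\label{eq-mahler}
|K|\,|K^\circ|\ \geq\ \frac{(2\pi^2)^n}{(2n)!}.
\end{equation}
The real inequality gives only $16^n/(2n)!$.
For Reinhardt bodies, \eqref{eq-mahler} follows from \cite{SR81}
on replacing each coordinate disc by a square.
For general complex convex bodies, we know of no bound better than the real one, even when $n=2$.

The main result of this paper solves a closely related extremal problem in $\C^2$,
in which the volume of $K$ is compared with its transfinite diameter $d(K)$
(see Definition \ref{def-d}).
It yields the sharp form of \eqref{eq-mahler} for $n=2$ when
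$|K^\circ|$ is replaced by $d(K^\circ)^4$, and it improves the bound for the volume product itself.

\begin{theo}\label{thm-main}
Let $K\subset\C^2$ be a complex convex body, and let $J(K)$ be the ellipsoid
of maximal volume contained in $K$. Set
$$
\lambda(K):=\log\frac{2\,|J(K)|}{|K|}.
$$
Then the following hold.
\smallskip

$(1)$ We have $\lambda(K)\geq0$ and
$$
|K|\ \geq\ \pi^2\,d(K)^4\,\exp\bigl(\sinh\lambda(K)-\lambda(K)\bigr).
$$
In particular, $|K|\geq\pi^2d(K)^4$.
\smallskip

$(2)$ The equality $|K|=\pi^2d(K)^4$ holds if and only if
$K=g(\D^2)$ for some $g\in\GL_2(\C)$.
\end{theo}

Let us compare Theorem \ref{thm-main} with earlier work.
The logarithm of a norm on $\C^2$ defines a semi-positive metric on $\mathcal{O}_{\PP^1}(1)$,
and $\log d(K)$ is, up to normalization, the Monge--Amp\`ere energy of this metric.
In these terms, Onofri's inequality \cite{Ono82} reads
$$
|K|\ \leq\ \frac{e\pi^2}{2}\,d(K)^4,
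$$
with equality for ellipsoids.
That inequality needs no convexity. A reverse inequality does:
the pseudoconvex sets $\{z\in\D^2\mid |z_1z_2|\leq\varepsilon\}$
have volume of order $\varepsilon^2\log(1/\varepsilon)$,
while $d^4$ has order $\varepsilon$.
Theorem \ref{thm-main} determines the optimal reverse inequality for convex bodies.
The assertion $\lambda(K)\geq0$ is the complex analogue of Ball's volume ratio inequality \cite{Bal91},
and we claim no novelty for it.

Our proof takes place in the hyperbolic $3$-space of Hermitian matrices with fixed determinant,
where the ellipsoids contained in $K$ form an intersection of horoballs.
Two ideas in it come from elsewhere.
The first is to bound the growth of the area of inner parallel bodies by the Gauss--Bonnet theorem.
Drach and Tatarko \cite{DT23} used this for the reverse isoperimetric problem in $\R^3$,
and Step \ref{step2} below is the horospherical version of their argument.
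The second is the relation between conformal metrics on the sphere, envelopes of horospheres,
and renormalized volume \cite{Eps84, KS08}, which underlies Step \ref{step3}.
Our contribution is to express both $|K|$ and $d(K)$ as moments of one function
with values in $[0,1]$ (see Theorem \ref{thm-technical}).

The application to \eqref{eq-mahler} rests on the identity $d(K)\,d(K^\circ)=e^{-1/2}$.

\begin{cor}\label{cor-main}
Let $K\subset\C^2$ be a complex convex body. Then the following hold.
\smallskip

$(1)$ We have $|K|\,d(K^\circ)^4\geq\pi^2/e^2$,
with equality if and only if $K$ is a linear image of $\D^2$.
\smallskip

$(2)$ We have $|K|\,|K^\circ|\geq\pi^4/e^2=13.18\ldots$, and in fact $|K|\,|K^\circ|>13.3$.
\end{cor}

The real inequality \cite{OAI26} gives $32/3=10.66\ldots$ in this case,
and our proof does not use it.
We stress that \eqref{eq-mahler}, which predicts $\pi^4/6=16.23\ldots$,
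is not proved here, and that our results concern only $n=2$.
Remark \ref{rem-gap} describes what is missing.

\subsection*{Organization of the paper}
Section \ref{Sec-2} recalls the transfinite diameter, John's theorem,
and the Hermitian model of hyperbolic space.
In Section \ref{Sec-3}, we first treat norms given by finitely many linear forms
and then deduce Theorem \ref{thm-main}.
Corollary \ref{cor-main} is proved in Section \ref{Sec-4}.
Appendix \ref{appendix} contains a proof of the duality for the transfinite diameter.

\section{Preliminaries}\label{Sec-2}

We write points $z\in\C^2$ as columns and linear forms $b$ as rows.
The norm with unit ball $K$ is denoted by $\|\cdot\|_K$, and $|K|$ is the Lebesgue measure of $K$.
The polar body is
$$
K^\circ:=\{b\mid |bz|\leq1\text{ for all }z\in K\}.
$$
Since $K$ is invariant under $z\mapsto e^{\ai\theta}z$, it is isometric to the real polar body of $K$.

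Set $u_K:=\log\|\cdot\|_K$ and $dd^c:=(\ai/\pi)\,\partial\overline{\partial}$.
The function $u_K$ is plurisubharmonic, and $dd^cu_K$ descends to a probability measure $\mu_K$ on $\PP^1$.
This measure has no atoms, because its local potentials are continuous.
For two complex convex bodies $K$ and $L$, the difference $u_K-u_L$ is a continuous function on $\PP^1$.

\begin{defi}\label{def-d}
We define
$$
\E(K,L):=\int_{\PP^1}(u_K-u_L)\,(d\mu_K+d\mu_L)
\quad\text{ and }\quad
c(K):=\exp\bigl(-2\,\E(K,\D^2)\bigr).
$$
The \textit{transfinite diameter} of $K$ is $d(K):=c(K)^{1/4}$.
\end{defi}

By Rumely's formula \cite{Rum07}, the number $d(K)$ agrees with the Fekete--Leja transfinite diameter of $K$.
The proofs below use only Definition \ref{def-d}.

\begin{lemm}\label{lem-basic}
For complex convex bodies $K,L\subset\C^2$, the following hold.
\begin{itemize}
\item[$(1)$] $\log c(K)-\log c(L)=-2\,\E(K,L)$.
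In particular, $c$ is continuous for the Hausdorff distance.
\item[$(2)$] $c(g(K))=|\det g|^2\,c(K)$ for any $g\in\GL_2(\C)$.
\item[$(3)$] The Euclidean unit ball $B$ satisfies $c(B)=1/e$.
\end{itemize}
\end{lemm}

\begin{proof}
Set $f:=u_K-u_{\D^2}$ and $h:=u_L-u_{\D^2}$.
Integration by parts gives $\int f\,dd^ch=\int h\,dd^cf$,
and hence $\E(K,\D^2)-\E(L,\D^2)=\E(K,L)$.
Since $|\E(K,L)|\leq2\sup|u_K-u_L|$, we obtain (1).

We have $\E(g(K),g(L))=\E(K,L)$. By (1), the ratio $c(g(K))/c(K)$ is therefore independent of $K$,
and so it is a homomorphism $\GL_2(\C)\to\R_{>0}$.
It is trivial on the commutator subgroup $\SL_2(\C)$,
and it equals $|r|^4$ on the scalar matrix $r$. This proves (2).

Finally, set $s:=|z_1|^2/|z|^2$. Then $u_B-u_{\D^2}=-\frac12\log\max(s,1-s)$.
The function $s$ is uniformly distributed on $[0,1]$ with respect to $\mu_B$,
and it equals $1/2$ on the support of $\mu_{\D^2}$.
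Thus $\E(B,\D^2)=\frac12(1-\log2)+\frac12\log2=\frac12$, which proves (3).
\end{proof}

For a linear form $b$ and a Hermitian $2\times2$ matrix $\Sigma$, we set $\ell_b(\Sigma):=b\Sigma b^*$.
If $\Sigma>0$, then the ellipsoid $\Sigma^{1/2}(B)$ has volume $(\pi^2/2)\det\Sigma$,
and it lies in $K$ if and only if $\ell_b(\Sigma)\leq1$ for all $b\in K^\circ$.
By uniqueness, $J(K)$ is invariant under the circle action, so it has this form.
Hence
\begin{equation}\label{eq-sigma0}
\sigma_0(K):=\max\{\det\Sigma\mid\Sigma\geq0,\ \ell_b(\Sigma)\leq1\text{ for all }b\in K^\circ\}
=\frac{2\,|J(K)|}{\pi^2}.
\end{equation}
This quantity is continuous in $K$, since it is monotone and homogeneous.

\begin{lemm}[{cf.\,\cite{Joh48}}]\label{lem-john}
For a complex convex body $K\subset\C^2$, the following hold.
\begin{itemize}
\item[$(1)$] There are finitely many pairwise non-proportional forms $b_j\in K^\circ$ such that
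$K':=\{z\mid\max_j|b_jz|\leq1\}$ is bounded and $\sigma_0(K')=\sigma_0(K)$.
\item[$(2)$] $\sigma_0(K)\,\sigma_0(K^\circ)\geq1/4$.
\end{itemize}
\end{lemm}

\begin{proof}
We may assume that $J(K)=B$.
John's theorem in $\R^4$ writes the identity as a positive combination
of the orthogonal projections onto finitely many contact points.
Averaging over the circle, we obtain unit vectors $b_j\in K^\circ$ and numbers $c_j>0$ with
$\sum_jc_jb_j^*b_j=\mathrm{Id}$. Taking traces gives $\sum_jc_j=2$.
After merging terms, the $b_j$ are pairwise non-proportional.

If $\Sigma\geq0$ and $\ell_{b_j}(\Sigma)\leq1$ for all $j$, then $\tr\Sigma\leq2$, and so $\det\Sigma\leq1$.
Moreover, $|z|^2=\sum_jc_j|b_jz|^2\leq2$ on $K'$.
This proves (1). It also shows that $K^\circ\supset2^{-1/2}B$, which proves (2).
\end{proof}

For $\sigma>0$, we equip
$$
\HH_\sigma:=\{\Sigma>0\mid\det\Sigma=\sigma\}
$$
with the metric $-\det(d\Sigma)/\sigma$, which is invariant under
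$\Sigma\mapsto g\Sigma g^*$ for $g\in\SL_2(\C)$.
Any non-zero form can be moved to $b=(1,0)$ by $\SL_2(\C)$. In the coordinates
\begin{equation}\label{eq-coord}
\Sigma=\begin{pmatrix}x&x\overline{\zeta}\\ x\zeta&x|\zeta|^2+\sigma/x\end{pmatrix},
\qquad x=\ell_b(\Sigma)>0,\quad\zeta\in\C,
\end{equation}
the metric is $dx^2/x^2+x^2|d\zeta|^2/\sigma$.
This is the upper half-space metric with height $\sqrt{\sigma}/x$, so we have the following.

\begin{lemm}\label{lem-hyp}
The space $\HH_\sigma$ is the hyperbolic $3$-space of curvature $-1$.
For $b\neq0$, the function $\log\ell_b$ has gradient of length one,
and its sublevel sets are horoballs, hence convex.
The horosphere $\{\ell_b=1\}$ carries the flat metric $|d\zeta|^2/\sigma$.
\end{lemm}

\section{Proof of the main results}\label{Sec-3}

We first prove Theorem \ref{thm-technical}, which concerns the bodies of Setting \ref{setup}.
Theorem \ref{thm-main} is deduced from it at the end of the section.

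\begin{setup}\label{setup}
Let $b_1,\ldots,b_N$ be pairwise non-proportional linear forms on $\C^2$, where $N\geq2$.
We use the following notation:
\begin{itemize}
\item $K:=\{z\mid\max_j|b_jz|\leq1\}$, \ $\ell_j:=\ell_{b_j}$, \ and \ $d_{jk}:=|\det(b_j,b_k)|^2$;
\item $P$ is the polyhedron $\{\ell_1\leq1,\ldots,\ell_N\leq1\}$
in the real $4$-dimensional space of Hermitian matrices;
\item $C_\sigma:=P\cap\HH_\sigma$, and $V(\sigma)$ is its hyperbolic volume;
\item for $j\neq k$ and $w\in\C$, the Hermitian matrix $\Sigma_{jk}(w)$ is defined by
$\ell_j=\ell_k=1$ and $b_k\Sigma b_j^*=w$.
\end{itemize}
Note that $\det\Sigma_{jk}(w)=(1-|w|^2)/d_{jk}$. For $0\leq\sigma<1/d_{jk}$, we set
$$
q_{jk}(\sigma):=\frac{1}{2\pi}\,
\Bigl|\Bigl\{\theta\in[0,2\pi)\ \Big|\
\Sigma_{jk}\bigl(\sqrt{1-\sigma d_{jk}}\,e^{\ai\theta}\bigr)\in P\Bigr\}\Bigr|,
$$
and we set $q_{jk}(\sigma):=0$ for larger $\sigma$.
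Since $\Sigma_{kj}(w)=\Sigma_{jk}(\overline{w})$, we have $q_{jk}=q_{kj}$. Finally, we put
$$
q:=\sum_{j<k}q_{jk}\quad\text{ and }\quad G(\sigma):=\int_\sigma^\infty q(s)\,\frac{ds}{s}.
$$
\end{setup}

The set $P\cap\{\Sigma\geq0\}$ is compact, because $b_1^*b_1+b_2^*b_2>0$.
The function $q$ vanishes on $(\sigma_0(K),\infty)$ by \eqref{eq-sigma0}.

\begin{theo}\label{thm-technical}
Under Setting \ref{setup}, the following hold.
\begin{itemize}
\item[$(1)$] $\displaystyle|K|=\pi^2\int_0^\infty q(s)\,ds$, and
$\displaystyle V(\sigma)=\pi\int_\sigma^\infty q(s)\Bigl(\frac1\sigma-\frac1s\Bigr)ds$ for $\sigma>0$.
\item[$(2)$] For all but finitely many $\sigma>0$, we have $q(\sigma)\leq1$,
with equality only if $q_{jk}(\sigma)=1$ for some pair $j<k$.
\item[$(3)$] $\displaystyle\log c(K)=\lim_{\sigma\to0}\bigl(G(\sigma)+\log\sigma\bigr)$.
\item[$(4)$] The number $A:=|K|/\pi^2$ satisfies $A\leq\sigma_0(K)$ and
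$\log c(K)\leq\log A-V(A)/\pi$.
\end{itemize}
\end{theo}

\begin{proof}
We prove the four assertions in four steps.

\begin{step}[Areas of the faces]\label{step1}
Fix $j$, and choose unimodular coordinates in which $b_j=(1,0)$.
Write $b_k=(\beta_k,\delta_k)$ for $k\neq j$, so that $|\delta_k|^2=d_{jk}$.
The centers $\zeta_k:=-\beta_k/\delta_k$ are pairwise distinct.
For $\sigma\geq0$, the matrices with $\ell_j=1$ and determinant $\sigma$
are given by \eqref{eq-coord} with $x=1$. They satisfy
\begin{equation}\label{eq-lk}
b_k\Sigma b_j^*=\delta_k(\zeta-\zeta_k)
\quad\text{ and }\quad
\ell_k(\Sigma)=d_{jk}\bigl(|\zeta-\zeta_k|^2+\sigma\bigr).
\end{equation}
Those lying in $P$ therefore form the intersection of discs
$$
E_j(\sigma):=\{\zeta\in\C\mid\psi(\zeta)\geq\sigma\},
\quad\text{ where }\quad
\psi(\zeta):=\min_{k\neq j}\Bigl(\frac{1}{d_{jk}}-|\zeta-\zeta_k|^2\Bigr).
$$
By \eqref{eq-lk}, the arcs of $\partial E_j(\sigma)$ centered at $\zeta_k$
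have total angle $2\pi q_{jk}(\sigma)$.

Outside finitely many lines, the minimum defining $\psi$ is attained by a single index $k$.
On the region belonging to $k$, the area element is $\frac12\,|d\psi\,d\theta|$,
where $\theta:=\arg(\zeta-\zeta_k)$. Hence the Euclidean area $a_j(\sigma)$ of $E_j(\sigma)$ is
\begin{equation}\label{eq-area}
a_j(\sigma)=\pi\sum_{k\neq j}\int_\sigma^\infty q_{jk}(s)\,ds.
\end{equation}

The part of $K$ on which $|b_jz|=\|z\|_K$ is
$\{(z_1,z_1\zeta)\mid|z_1|\leq1,\ \zeta\in E_j(0)\}$,
and its volume is $(\pi/2)\,a_j(0)$.
These parts cover $K$ and overlap in sets of measure zero.
Summing \eqref{eq-area} over $j$ gives the first formula in (1).

For the second formula, rescale $\HH_\sigma$ isometrically onto $\HH_1$.
Then $C_\sigma$ becomes the sublevel set $\{\max_j\log\ell_j\leq-\frac12\log\sigma\}$.
By Lemma \ref{lem-hyp}, the function $\max_j\log\ell_j$ has gradient of length one almost everywhere,
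and the level set corresponding to $s$ has area
$$
\frac1s\sum_ja_j(s)=\frac{2\pi}{s}\int_s^\infty q(t)\,dt.
$$
The coarea formula and Fubini's theorem now give
$$
V(\sigma)=\int_\sigma^\infty\Bigl(\frac{2\pi}{s}\int_s^\infty q(t)\,dt\Bigr)\frac{ds}{2s}
=\pi\int_\sigma^\infty q(t)\Bigl(\frac1\sigma-\frac1t\Bigr)dt.
$$
This proves (1). For later use, we rewrite the last formula as
\begin{equation}\label{eq-VG}
\sigma V(\sigma)=\pi\int_\sigma^\infty G(s)\,ds.
\end{equation}
\end{step}

\begin{step}[The Gauss--Bonnet theorem]\label{step2}
The restriction of $\det$ to an affine subspace is a polynomial, so it has finitely many critical values.
Thus, for all but finitely many $\sigma>0$, the hypersurface $\HH_\sigma$
is transversal to every face of $P$, and in particular avoids its vertices.
Fix such a $\sigma$. If $C_\sigma$ is empty, then $q(\sigma)=0$, so we assume that it is not.

By transversality and Lemma \ref{lem-hyp}, the set $C_\sigma$ is a compact convex subset of $\HH_\sigma$
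with non-empty interior. Hence $\partial C_\sigma$ is a topological sphere.
Near each of its points, $C_\sigma$ is diffeomorphic to a convex polyhedral cone.
The faces of $C_\sigma$ are the non-empty sets $E_j(\sigma)$.
Each is a closed topological disc, and the coordinate $\zeta$ preserves its angles.
The edges are circular arcs, each lying on exactly two faces.
The vertices are the points where $\HH_\sigma$ meets the $1$-dimensional faces of $P$.

Suppose first that some edge is a full circle with no vertex.
Then $q_{jk}(\sigma)=1$ for the two adjacent faces.
These faces form a closed surface, so they are all of $\partial C_\sigma$, and $q(\sigma)=1$.

Otherwise, we have a cell decomposition of the sphere,
with $n_0\geq1$ vertices, $n_1$ edges, and $n_2$ faces.
Let $\alpha_{j,v}$ be the interior angle of $E_j(\sigma)$ at a vertex $v$.
The boundary of this plane convex set has total turning $2\pi$, that is,
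$$
2\pi\sum_{k\neq j}q_{jk}(\sigma)+\sum_{v\in E_j(\sigma)}(\pi-\alpha_{j,v})=2\pi.
$$
We sum over the faces. There are $2n_1$ pairs $(j,v)$, and $n_0-n_1+n_2=2$, so we obtain
$$
4\pi q(\sigma)=2\pi(n_2-n_1)+\sum_{j,v}\alpha_{j,v}
=4\pi-\sum_v\Bigl(2\pi-\sum_j\alpha_{j,v}\Bigr).
$$
For a fixed $v$, the $\alpha_{j,v}$ are the face angles of the tangent cone of $C_\sigma$ at $v$.
This is a pointed convex polyhedral cone in a Euclidean $3$-space,
so their sum is less than $2\pi$.
Hence $q(\sigma)<1$ in this case, which proves (2).
\end{step}

\begin{step}[The transfinite diameter]\label{step3}
We first describe $\mu_K$.
Any three of the $\ell_j$ are linearly independent,
since the points $\zeta_k$ in \eqref{eq-lk} are distinct.
Thus, for $l\neq j,k$, the real affine function $w\mapsto\ell_l(\Sigma_{jk}(w))$ is not constant,
and it takes the value $1$ at no more than two points of the unit circle.
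By dominated convergence, it follows that
\begin{equation}\label{eq-limit}
\lim_{\sigma\to0}q_{jk}(\sigma)=q_{jk}(0).
\end{equation}
It also follows that only finitely many points of $\PP^1$ satisfy $|b_jz|=\|z\|_K$ for three indices $j$.
Near any other point, $u_K$ has the form $\log|b_j|$ or $\log|b_j|+\log^+|b_k/b_j|$.
Since $\mu_K$ has no atoms, it is the sum over $j<k$ of the measures
$\frac{1}{2\pi}\,d\arg(b_k/b_j)$ on the sets $\{|b_j|=|b_k|=\|\cdot\|_K\}$.
The mass of the term belonging to $j<k$ is $q_{jk}(0)$.

We prove (3) by induction on $N$.
If $N=2$, then $q$ is the indicator function of $[0,1/d_{12})$,
and $c(K)=1/d_{12}$ by Lemma \ref{lem-basic}\,(2). So (3) holds.

Assume that $N\geq3$, and let $K'$ be the body defined by $b_1,\ldots,b_{N-1}$.
For $t\geq0$, let $K^t$ be the body defined by $b_1,\ldots,b_{N-1},e^{-t/2}b_N$.
We mark all objects attached to $K^t$ with a superscript $t$.
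Choose $T$ so large that $e^{-T}\ell_N<1$ on the compact set
$\{\Sigma\geq0\mid\ell_1,\ldots,\ell_{N-1}\leq1\}$.
Then $K^0=K$ and $K^T=K'$, and $G^T$ is the function attached to $K'$. We set
$$
m(t,\sigma):=\sum_{k<N}q^t_{Nk}(\sigma).
$$

\begin{claim}\label{claim1}
The following hold.
\begin{itemize}
\item[(a)] $\displaystyle G^T(\sigma)-G^0(\sigma)=\int_0^Tm(t,\sigma)\,dt$ \ for almost every $\sigma>0$.
\item[(b)] $\displaystyle\log c(K^T)-\log c(K^0)=\int_0^Tm(t,0)\,dt$.
\end{itemize}
\end{claim}

\begin{proof}
(a) We apply the coarea formula to $\log\ell_N$ on $C^T_\sigma\setminus C^0_\sigma$.
By Lemma \ref{lem-hyp}, its level set at height $t$ has area $a^t_N(\sigma)/\sigma$.
Together with \eqref{eq-area}, this gives
$$
\sigma V^T(\sigma)-\sigma V^0(\sigma)=\int_0^Ta^t_N(\sigma)\,dt
=\pi\int_\sigma^\infty\!\int_0^Tm(t,s)\,dt\,ds.
$$
Comparing with \eqref{eq-VG} and differentiating in $\sigma$, we obtain (a).

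(b) Consider the function $f:=2(\log|b_N|-u_{K'})$ on $\PP^1$.
We have $u_{K^t}=u_{K'}+\frac12(f-t)_+$.
The measure $\mu_{K^t}$ equals $\mu_{K'}$ on the open set $\{f<t\}$,
and it vanishes on the open set $\{f>t\}$.
Both are probability measures, so the description of $\mu_{K^t}$ above yields
$$
m(t,0)=\mu_{K^t}(\{f=t\})=\mu_{K'}(\{f\geq t\}).
$$
In particular, $m(\cdot,0)$ is non-increasing.
For $t<t'$, Lemma \ref{lem-basic}\,(1) shows that
$$
\log c(K^{t'})-\log c(K^t)
=\int_{\PP^1}\min\{(f-t)_+,\,t'-t\}\,(d\mu_{K^t}+d\mu_{K^{t'}}).
$$
The integral with respect to $\mu_{K^t}$ is zero.
The measure $\mu_{K^{t'}}$ gives mass $m(t',0)$ to $\{f=t'\}$
and mass $\mu_{K'}(\{f>t\})\leq m(t,0)$ to $\{f>t\}$.
Thus the right-hand side lies between $(t'-t)\,m(t',0)$ and $(t'-t)\,m(t,0)$.
Summing over finer and finer partitions of $[0,T]$, we obtain (b).
\end{proof}

We have $0\leq m\leq N-1$. By \eqref{eq-limit} and dominated convergence,
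the right-hand side of (a) tends to that of (b) as $\sigma\to0$.
Since $G^T-G^0$ is continuous on $(0,\infty)$, it follows that
$$
\lim_{\sigma\to0}\bigl(G^T(\sigma)-G^0(\sigma)\bigr)=\log c(K')-\log c(K).
$$
The induction hypothesis for $K'$ now proves (3).
\end{step}

\begin{step}[Comparison of the two moments]\label{step4}
By (1) and (2), we have $A=\int_0^{\sigma_0(K)}q(s)\,ds\leq\sigma_0(K)$.
For $0<\sigma<A$, we write
$$
G(\sigma)=\frac1A\int_\sigma^\infty q(s)\,ds
+\int_\sigma^Aq(s)\Bigl(\frac1s-\frac1A\Bigr)ds
-\int_A^\infty q(s)\Bigl(\frac1A-\frac1s\Bigr)ds.
$$
The first term is at most $1$.
By (2), the second term is at most $\log(A/\sigma)-1+\sigma/A$.
By (1), the last integral equals $V(A)/\pi$. Hence
$$
G(\sigma)+\log\sigma\ \leq\ \log A+\frac{\sigma}{A}-\frac{V(A)}{\pi}.
$$
Letting $\sigma\to0$ and using (3), we obtain (4). \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
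(1) The quantities $|K|$, $c(K)$, and $\sigma_0(K)$ are continuous in $K$,
and every complex convex body is a limit of bodies as in Setting \ref{setup}.
We may thus assume that $K$ is such a body.
By \eqref{eq-sigma0}, we have $\lambda:=\lambda(K)=\log(\sigma_0(K)/A)$,
and so $\lambda\geq0$ by Theorem \ref{thm-technical}\,(4).

Let $\Sigma_0$ attain the maximum in \eqref{eq-sigma0}.
The point $e^{-\lambda/2}\Sigma_0$ lies in $\HH_A$ and satisfies $\log\ell_j\leq-\lambda/2$ for all $j$.
By Lemma \ref{lem-hyp}, the set $C_A$ contains the hyperbolic ball of radius $\lambda/2$ about this point.
This ball has volume $\pi(\sinh\lambda-\lambda)$.
Theorem \ref{thm-technical}\,(4) therefore gives
$$
\log\frac{|K|}{\pi^2c(K)}\ \geq\ \frac{V(A)}{\pi}\ \geq\ \sinh\lambda-\lambda,
$$
which is the desired inequality.

(2) Equality holds for $g(\D^2)$ by Lemma \ref{lem-basic}\,(2).
Conversely, assume that $|K|=\pi^2c(K)$.
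Then $\lambda(K)=0$ by (1), that is, $|K|=\pi^2\sigma_0(K)$.
For the body $K'\supset K$ of Lemma \ref{lem-john}\,(1), we have
$$
|K'|\leq\pi^2\sigma_0(K')=\pi^2\sigma_0(K)=|K|.
$$
Hence $K=K'$ is as in Setting \ref{setup}, and $\int_0^{\sigma_0(K)}q(s)\,ds=\sigma_0(K)$.
By Theorem \ref{thm-technical}\,(2), for almost every $\sigma\in(0,\sigma_0(K))$
there is a pair $j<k$ with $q_{jk}(\sigma)=1$.
Some pair occurs for a sequence $\sigma\to0$, and then $q_{jk}(0)=1$ by \eqref{eq-limit}.
This means that the closed set $K$ contains the torus $\{|b_jz|=|b_kz|=1\}$.
By convexity, $K$ contains the bidisc $\{|b_jz|\leq1,\ |b_kz|\leq1\}$,
and the reverse inclusion holds by definition.
\end{proof}

\section{On the volume product of complex norms}\label{Sec-4}

In this section, we apply Theorem \ref{thm-main} to both $K$ and $K^\circ$.
The link between the two is the identity
\begin{equation}\label{eq-dual}
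c(K)\,c(K^\circ)=e^{-2},
\end{equation}
which is proved in Lemma \ref{lem-dual}.

\begin{proof}[Proof of Corollary \ref{cor-main}]
Conclusion (1) follows at once from Theorem \ref{thm-main} and \eqref{eq-dual}.

For conclusion (2), set $p:=|K|\,|K^\circ|$, $\lambda:=\lambda(K)$, and $\lambda':=\lambda(K^\circ)$.
For $t\geq0$, we have $\sinh t-t\geq t^3/6$.
Thus Theorem \ref{thm-main}\,(1), \eqref{eq-dual}, and the convexity of $t^3$ give
\begin{equation}\label{eq-p}
p\ \geq\ \frac{\pi^4}{e^2}\exp\Bigl(\frac{\lambda^3+\lambda'^3}{6}\Bigr)
\ \geq\ \frac{\pi^4}{e^2}\exp\Bigl(\frac{(\lambda+\lambda')^3}{24}\Bigr)
\ \geq\ \frac{\pi^4}{e^2}.
\end{equation}
On the other hand, Lemma \ref{lem-john}\,(2) shows that
$$
\lambda+\lambda'=\log\frac{\pi^4\sigma_0(K)\,\sigma_0(K^\circ)}{p}\ \geq\ \log\frac{\pi^4}{4p}.
$$
If $p\leq13.3$, then $\lambda+\lambda'>0.6$, and \eqref{eq-p} gives
$p>13.182\cdot1.009>13.3$. This is a contradiction.
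\end{proof}

\begin{rem}\label{rem-gap}
Set $\rho(K):=|K|/(\pi^2d(K)^4)$. By \eqref{eq-dual}, we have
$$
|K|\,|K^\circ|=\frac{\pi^4}{e^2}\,\rho(K)\,\rho(K^\circ).
$$
Hence \eqref{eq-mahler} for $n=2$ is equivalent to
$\rho(K)\,\rho(K^\circ)\geq e^2/6=1.23\ldots$.
Theorem \ref{thm-main} gives the sharp bound $\rho\geq1$ for each factor separately.
The two bounds are never attained together,
since the polar of the bidisc has $\rho=e^2/6$.
A proof of \eqref{eq-mahler} along these lines would need the optimal joint estimate
for the two factors, which we have not obtained.
\end{rem}

\appendix
\section{}\label{appendix}

The Legendre transform preserves complex Monge--Amp\`ere measures.
This idea goes back to Lempert \cite{Lem85}; see also \cite{BCKR20}.
The following consequence is probably familiar to specialists,
and we include a proof to keep the paper self-contained.

\begin{lemm}\label{lem-dual}
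Every complex convex body $K\subset\C^2$ satisfies $c(K)\,c(K^\circ)=e^{-2}$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem-basic}\,(1), we may assume that $\|\cdot\|_K^2$ is smooth outside the origin
and has positive definite real Hessian.
Indeed, such norms are dense: average $\|gz\|_K^2$ over $g\in\GL_2(\C)$ near the identity
against a smooth density, and add $\varepsilon|z|^2$.

For $0\leq t\leq1$, let $K_t$ be the unit ball of the norm
$$
N_t(z):=\bigl((1-t)|z|^2+t\|z\|_K^2\bigr)^{1/2},
$$
and let $N_t^*$ be the dual norm.
Both are smooth outside the origin, jointly with $t$.
Set $u_t:=\log N_t$ and $u^*_t:=\log N^*_t$.
The Legendre map
$$
\Phi_t\colon\partial K_t\to\partial K_t^\circ,\qquad
z\mapsto b:=2\Bigl(\frac{\partial N_t}{\partial z_1},\frac{\partial N_t}{\partial z_2}\Bigr),
$$
is a diffeomorphism. It satisfies $bz=1$ and
$\Phi_t(e^{\ai\theta}z)=e^{-\ai\theta}\Phi_t(z)$,
and its inverse is given by the same formula with $N_t^*$ in place of $N_t$.
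As $1$-forms on $\partial K_t$, we therefore have
$$
\Phi_t^*(2\partial u_t^*)=(db)\,z=-b\,dz=-2\partial u_t.
$$
Applying $d$, we obtain $\Phi_t^*(dd^cu_t^*)=-dd^cu_t$.
Hence the induced diffeomorphism of projective lines carries the measure
$\mu_{K_t}$ to $\mu_{K_t^\circ}$.

Next, we have $u_t^*(b)=\max_{z\neq0}(\log|bz|-u_t(z))$,
and for $b=\Phi_t(z)$ the maximum is attained at $z$.
Thus the derivatives in $t$ satisfy $\dot u_t^*(\Phi_t(z))=-\dot u_t(z)$.
By Lemma \ref{lem-basic}\,(1), it follows that
$$
\frac{d}{dt}\log\bigl(c(K_t)\,c(K_t^\circ)\bigr)
=-4\int\dot u_t\,d\mu_{K_t}-4\int\dot u_t^*\,d\mu_{K_t^\circ}=0.
$$
Consequently, $c(K)\,c(K^\circ)=c(B)^2=e^{-2}$ by Lemma \ref{lem-basic}\,(3).
\end{proof}

\end{document}
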